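\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Empty}[Theorem]{}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calT}{\mathscr{T}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
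\newcommand{\veps}{\varepsilon}
\newcommand{\nn}[1]{\pmb{|}#1\pmb{|}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the abstract existence theorem]
{A short proof of De Pauw's abstract existence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Pauw's abstract existence theorem identifies the range of operators such as
$v \mapsto \operatorname{div} v$ with the dual of a localized locally convex
space, and provides continuous right inverses with an estimate.
We give a short proof, with the same hypotheses and constants.
An elementary minimax lemma yields approximate solutions, and one series of
corrections yields surjectivity, the estimate, and continuity together.
The proof uses no bidual and no adjoint, and none of the Hahn-Banach,
Krein-\v{S}mulian, closed range, open mapping, or Michael selection theorems.
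\end{abstract}

\maketitle

\section*{Introduction}

Let $\bE$ be a Fr\'echet space, and let $\bD$ be a linear map that turns each
$v \in \bE$ into a linear form on a real vector space $X$.
One would like to know which forms $F$ can be written as $\bD(v)$, how small $v$
can be, and whether $v$ can be chosen continuously in terms of $F$.
The main result of De Pauw's paper \cite[Theorem 8.1]{DP} answers these questions
when $X$ is exhausted by suitable compact convex sets $C_k$ and $\bD$ obeys
certain estimates.
The range of $\bD$ then consists of the linear forms that are continuous on every
$C_k$, that is, it is the dual of $X$ for the localized topology $\calT_\calC$.
We restate this result as Theorem \ref{AET} and prove it in full.

In the model case \cite[Section 10]{DP}, $\bE = C(\R^m;\R^m)$, $X$ is the space
of compactly supported functions of bounded variation with the $L_1$ topology,
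and $\bD = \operatorname{div}$.
The set $C_k$ consists of the functions supported in $B(0,k)$ whose total
variation is at most $k$.
The theorem then describes the divergences of continuous vector fields.

The proof in \cite{DP} goes through the adjoint of $\bD$.
Semireflexivity of $X[\calT_\calC]$ is derived from the Mackey-Arens theorem.
Surjectivity follows from the Hahn-Banach, Krein-\v{S}mulian, and closed range
theorems.
The estimate takes a further separation argument and the open mapping theorem,
and continuity comes from Michael's selection theorem.

We construct the solution directly.
Write $\bq_n$ for the seminorms of $\bE$ and $\tn{\cdot}_n$ for those of the dual
of $X$.
The argument has three parts.
\begin{itemize}
\item For a \emph{single} test vector $u$, the hypotheses supply $v$ such that
$\la u , F - \bD(v) \ra$ is below any given positive number, with $\bq_n(v)$
controlled by $\tn{F}_n$.
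\item By compactness and convexity, one such $v$ serves \emph{all} $u \in C_{n+1}$.
Thus the size of $v$ is controlled at level $n$, while the error is as small as
we please at level $n+1$.
\item The error is corrected in the same way at level $n+1$, and so on.
The corrections are summable, and if each depends continuously on $F$ then so
does their sum.
\end{itemize}

Section \ref{sec.FD} identifies the strong dual of $X[\calT_\calC]$ from the
definition of $\calT_\calC$.
Section \ref{sec.ML} proves the lemma behind the second part above.
Section \ref{sec.AET} contains the theorem and its version for Banach spaces.
Section \ref{sec.SEP}, which the proof does not need, writes the corrections as a
formula when $\bE$ is separable.
No result of \cite{DP} is used.
We rely on Baire's theorem and on partitions of unity in metrizable spaces,
both of which are also needed in \cite{DP}.

We end with some words on earlier work.
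Bourgain and Brezis \cite{BB} found continuous solutions of
$\operatorname{div} v = F$ for periodic $F \in L_m$ of mean zero.
De Pauw and Pfeffer \cite{DPP} then determined all distributions that admit a
continuous solution; for variants see \cite{DMP,DT,MP}.
Recent short treatments of particular cases in Banach spaces \cite{B,BDP} also
rest on the closed range theorem.
The tools used here are classical, and our contribution is to combine them so
that this duality theory is no longer needed.
Lemma \ref{ML} is a case of the minimax theorem of Kneser \cite{K} and Fan
\cite{F}, and we prove it by a nearest point argument, in the tradition of von
Neumann and Morgenstern \cite{NM}.
The space of linear forms continuous on a compact ball appears in Ng's proof of
Dixmier's theorem \cite{N}.
Summing corrections is the device of Banach and Schauder in the open mapping
theorem, and raising the index at each step is the usual Mittag-Leffler
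procedure.
Series of corrections were used for the divergence equation in \cite{BB} (see
also \cite{VS}), and in the constructions of Tadmor \cite{T} and Cohen, DeVore,
and Tadmor \cite{CDT}, where each term minimizes a functional.
Averaging approximate solutions with a partition of unity is the method of Bartle
and Graves \cite{BG} and of Michael \cite{M}.

Throughout, vector spaces are real, locally convex spaces are Hausdorff,
$\N = \{1,2,\ldots\}$, and $s^+ = \max\{s,0\}$.
The labels (H1)--(H9) and (C1)--(C4) agree with those of \cite{DP}.

\section{The localized topology and its first dual}
\label{sec.FD}

\begin{Empty}[Setting]
\label{FD.1}
Let $X[\calT]$ be a locally convex space that is the union of subspaces
$X_1 \subseteq X_2 \subseteq \cdots$, and let $\nn{\cdot}$ be a norm on $X$. Put
\[
B_k = X_k \cap \{ u : \nn{u} \leq 1 \}, \qquad C_k = k \cdot B_k, \qquad
\calC = \{ C_k : k \in \N \},
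\]
and suppose that every $C_k$, equivalently every $B_k$, is $\calT$-compact.
By definition \cite[1.3]{DP}, $\calT_\calC$ is the locally convex topology on $X$
with these two properties.
\begin{enumerate}[label=(\roman*)]
\item On each $C_k$ it induces a topology coarser than the one induced by $\calT$.
\item A linear map from $X$ to a locally convex space is $\calT_\calC$-continuous
whenever it is $\calT$-continuous on each $C_k$.
\end{enumerate}
Uniqueness follows by applying (ii) to the identity.
For existence, take the topology generated by all seminorms $p$ that are
$\calT$-continuous on each $C_k$.
It is finer than $\calT$ and satisfies (ii).
It satisfies (i) because, for $a \in C_k$, we have $C_k - a \subseteq C_{2k}$, so
that $u \mapsto p(u-a)$ is $\calT$-continuous on $C_k$.

We abbreviate $X^* = X[\calT_\calC]^*$.
By (i) and (ii), \emph{a linear form belongs to $X^*$ exactly when it is
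$\calT$-continuous on each $B_k$.}
For $F \in X^*$ put
\[
\tn{F}_k = \max \{ |\la u , F \ra| : u \in B_k \}.
\]
These seminorms are non-decreasing in $k$, and
\begin{equation}
\label{eq.FD}
|\la u , F \ra| \leq \tn{F}_k \cdot \nn{u} \qquad \text{for } u \in X_k .
\end{equation}
The strong topology $\beta(X^*,X)$ is generated by the seminorms
$p_A(F) = \sup_{u \in A} |\la u , F \ra|$, where $A$ is a non-empty
$\calT_\calC$-bounded set.
\end{Empty}

\begin{Proposition}
\label{FD.2}
In the setting of \ref{FD.1}, the seminorms $\tn{\cdot}_k$ make $X^*$ a Fr\'echet
space, and they generate $\beta(X^*,X)$.
\end{Proposition}

\begin{proof}
Give $X^*$ the topology of the seminorms $\tn{\cdot}_k$.
By \eqref{eq.FD}, it is Hausdorff and each map $F \mapsto \la u , F \ra$ is
continuous.
A Cauchy sequence converges pointwise to a linear form, uniformly on each $B_k$.
The limit is therefore $\calT$-continuous on each $B_k$, and $X^*$ is complete.

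By (i), $B_k$ is $\calT_\calC$-compact, hence $\calT_\calC$-bounded, so
$\tn{\cdot}_k$ is one of the $p_A$.
Conversely, let $A$ be $\calT_\calC$-bounded.
The closed sets $\{ p_A \leq j \}$, $j \in \N$, cover $X^*$, so one of them has an
interior point, by Baire's theorem.
Thus the seminorm $p_A$ is bounded near $0$, hence continuous.
\end{proof}

\section{A minimax lemma}
\label{sec.ML}

\begin{Lemma}
\label{ML}
Let $K$ be a non-empty compact convex subset of a locally convex space, and let
$\calG$ be a convex set of continuous affine functions $K \to \R$.
If at each point of $K$ some member of $\calG$ is positive, then some member of
$\calG$ is positive at all points of $K$.
\end{Lemma}

\begin{proof}
By compactness, there are $g_1,\ldots,g_N \in \calG$ such that the continuous
function $\Phi = \sum_j (g_j^+)^2$ is positive on $K$.
Let $\Phi$ attain its minimum at $u_0$ and put $\lambda_j = g_j(u_0)^+$.
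For $u \in K$, the right derivative of $s \mapsto \Phi(u_0 + s(u-u_0))$ at $0$
equals $2\sum_j \lambda_j (g_j(u) - g_j(u_0))$, and it is non-negative. Hence
\[
\sum_j \lambda_j g_j(u) \geq \sum_j \lambda_j g_j(u_0) = \Phi(u_0) > 0 .
\]
The convex combination $\sum_j \lambda_j g_j / \sum_j \lambda_j$ is as required.
\end{proof}

\section{Abstract existence theorem}
\label{sec.AET}

\begin{Theorem}[De Pauw]
\label{AET}
Assume that:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $\bE$ is a Fr\'echet space, topologized by seminorms
$\bq_1 \leq \bq_2 \leq \cdots$;
\item $X[\calT]$ is a locally convex space, topologized by a filtering family of
seminorms $\|\cdot\|_i$, $i \in I$, and it is the union of $\calT$-closed
subspaces $X_1 \subseteq X_2 \subseteq \cdots$;
\item $\nn{\cdot}$ is a $\calT$-lower-semicontinuous norm on $X$;
\item each set $C_k = X_k \cap \{ u : \nn{u} \leq k \}$ is $\calT$-compact;
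\item $\bD$ is a linear map from $\bE$ to the algebraic dual of $X$;
\item given $v \in \bE$ and $\veps > 0$, some $i \in I$ and $\theta > 0$ satisfy
\[
|\la u , \bD(v) \ra| \leq \theta \cdot \|u\|_i + \veps \cdot \nn{u}
\qquad \text{for all } u \in X_{\lceil \veps^{-1} \rceil};
\]
\item given $k \in \N$, some $\bb(k) > 0$ and $\kappa(k) \in \N$ satisfy
\[
|\la u , \bD(v) \ra| \leq \bb(k) \cdot \nn{u} \cdot \bq_{\kappa(k)}(v)
\qquad \text{for all } u \in X_k,\ v \in \bE;
\]
\item given $k \in \N$, some $\bc(k) > 0$ satisfies
\[
\nn{u} \leq \bc(k) \cdot \sup \{ |\la u , \bD(v) \ra| : \bq_k(v) \leq 1 \}
\qquad \text{for all } u \in X_k;
\]
\item given $k \in \N$ and $u \in X \setminus X_k$, some $v \in \bE$ satisfies
$\bq_k(v) = 0$ and $\la u , \bD(v) \ra \neq 0$.
\end{enumerate}
With $X^* = X[\calT_\calC]^*$ and $\tn{\cdot}_k$ as in \ref{FD.1}, the following
hold.
\begin{enumerate}[label=\textup{(C\arabic*)}]
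\item $X^*[\beta(X^*,X)]$ is a Fr\'echet space, topologized by the seminorms
$\tn{\cdot}_k$.
\item $\bD$ maps $\bE$ continuously onto $X^*$.
\item If $k \in \N$, $\veps > 0$, $F \in X^*$, and $\tn{F}_k > 0$, then
$F = \bD(v)$ for some $v \in \bE$ with
$\bq_k(v) \leq (1+\veps) \cdot \bc(k) \cdot \tn{F}_k$.
\item If $k \in \N$ and $\veps > 0$, there is a continuous map
$\bI : X^* \cap \{ F : \tn{F}_k > 0 \} \to \bE$ such that, on its domain,
\[
\bD(\bI(F)) = F \quad\text{and}\quad
\bq_k(\bI(F)) \leq (1+\veps) \cdot \bc(k) \cdot \tn{F}_k .
\]
\item If $k \in \N$, there is a continuous map
$\bJ : X^* \times (0,\infty) \to \bE$ such that, on its domain,
\[
\bD(\bJ(F,t)) = F \quad\text{and}\quad
\bq_k(\bJ(F,t)) \leq \bc(k) \cdot \tn{F}_k + t .
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
\label{AET.R}
We add two comments.
\begin{enumerate}[label=(\arabic*)]
\item Conclusions (C1)--(C4) make up \cite[Theorem 8.1]{DP}.
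We have added (C5) because it is what the construction produces.
\item We use the following standard fact \cite{S}, \cite[VIII.4.2 and IX.5.3]{Du}.
\emph{For every open cover of a metrizable space there is a locally finite family
of continuous non-negative functions with sum $1$, each of which vanishes outside
some member of the cover.}
\end{enumerate}
\end{Remark}

\begin{proof}[Preliminaries to the proof]
Conclusion (C1) is Proposition \ref{FD.2}.
Let $v \in \bE$, $k \in \N$, and $0 < \veps \leq 1/k$.
By (H6), there are $i$ and $\theta$ such that
\[
|\la u - u' , \bD(v) \ra| \leq \theta \cdot \|u-u'\|_i + 2\veps
\qquad \text{for all } u,u' \in B_k .
\]
Thus $\bD(v)$ is $\calT$-continuous on each $B_k$, that is, $\bD(v) \in X^*$.
By (H7) we have $\tn{\bD(v)}_k \leq \bb(k) \cdot \bq_{\kappa(k)}(v)$, so
$\bD : \bE \to X^*$ is continuous.
\end{proof}

\begin{proof}[Proof of \textup{(C5)}]
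Fix $k$.
Enlarging a constant preserves (H8), so we may assume that $\bc(n) \geq 1$ for
$n > k$.
Write $\bp_n(F) = \bc(n) \cdot \tn{F}_n$.
In steps (i)--(iii) we fix $n \geq k$ and, given $F \in X^*$ and $t > 0$, look for
$v \in \bE$ such that
\begin{equation}
\label{eq.STEP}
\bq_n(v) < \bp_n(F) + t \qquad\text{and}\qquad \bp_{n+1}(F - \bD(v)) < t .
\end{equation}

\textbf{(i)}
Let $r = \bp_n(F) + t$ and $V = \bE \cap \{ v : \bq_n(v) < r \}$. We claim that
\[
\sup_{v \in V} \la u , \bD(v) \ra \geq \la u , F \ra
\qquad \text{for every } u \in X .
\]
If $u \in X_n$, then homogeneity and (H8) show that the supremum is at least
$r \cdot \nn{u} / \bc(n) \geq \tn{F}_n \cdot \nn{u}$, and \eqref{eq.FD} applies.
If $u \notin X_n$, then $V$ contains all multiples of the vector given by (H9), so
the supremum is $+\infty$.

\textbf{(ii)}
The continuous affine functions
\[
g_v(u) = t - \bc(n+1) \cdot \la u , F - \bD(v) \ra , \qquad v \in V,
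\]
on the compact convex set $B_{n+1}$ form a convex set.
By (i), at each point one of them is positive.
By Lemma \ref{ML}, some $g_v$ is positive on all of $B_{n+1}$.
Since $B_{n+1}$ is compact and symmetric, this $v$ satisfies \eqref{eq.STEP}.

\textbf{(iii)}
For $v \in \bE$, let $O_v$ be the set of pairs $(F,t)$ for which \eqref{eq.STEP}
holds.
These sets are open, and by (ii) they cover the metrizable space
$X^* \times (0,\infty)$.
Take functions $\psi_\alpha$ as in \ref{AET.R}(2), with $\psi_\alpha$ vanishing
outside $O_{w_\alpha}$, and define the continuous map
\[
\bS_n : X^* \times (0,\infty) \to \bE, \qquad
\bS_n(F,t) = \sum_\alpha \psi_\alpha(F,t) \cdot w_\alpha .
\]
For fixed $(F,t)$ the solutions of \eqref{eq.STEP} form a convex set, so
$\bS_n(F,t)$ is one of them.

\textbf{(iv)}
Given $(F,t)$, put $F_k = F$ and, for $n \geq k$,
\[
t_n = 2^{k-n-2} \cdot t, \qquad v_n = \bS_n(F_n,t_n), \qquad
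F_{n+1} = F_n - \bD(v_n).
\]
Each $v_n$ is a continuous function of $(F,t)$, and $\sum_{n \geq k} t_n = t/2$.
By \eqref{eq.STEP}, we have $\bq_k(v_k) < \bp_k(F) + t_k$ and, for $n > k$,
\begin{equation}
\label{eq.SUM}
\tn{F_n}_n \leq \bp_n(F_n) < t_{n-1}, \qquad \bq_n(v_n) < t_{n-1} + t_n .
\end{equation}
Since $\bq_l \leq \bq_n$ for $n \geq l$, the series
\[
\bJ(F,t) = \sum_{n \geq k} v_n
\]
converges in the complete space $\bE$.
In each seminorm $\bq_l$ the convergence is uniform while $t$ stays bounded, so
$\bJ$ is continuous. Moreover,
\[
\bq_k(\bJ(F,t)) \leq \sum_{n \geq k} \bq_n(v_n)
\leq \bp_k(F) + 2 \sum_{n \geq k} t_n = \bc(k) \cdot \tn{F}_k + t .
\]
Finally, $F - \bD(v_k + \cdots + v_{n-1}) = F_n$ tends to $0$ in each seminorm
$\tn{\cdot}_l$, by \eqref{eq.SUM}.
As $\bD$ is continuous, $\bD(\bJ(F,t)) = F$.
\end{proof}

\begin{proof}[Proof of \textup{(C2)}, \textup{(C3)}, and \textup{(C4)}]
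Every $F \in X^*$ equals $\bD(\bJ(F,1))$, which together with the preliminaries
proves (C2).
The map $\bI(F) = \bJ(F , \veps \cdot \bc(k) \cdot \tn{F}_k)$ satisfies (C4), and
$v = \bI(F)$ satisfies (C3).
\end{proof}

The version for Banach spaces \cite[Corollary 8.3]{DP} follows by scaling.

\begin{Corollary}
Assume \textup{(H1)--(H8)}, with $X_k = X$, $\bq_k = \bq$, and $\bc(k) = \bc$ for
all $k$.
Then $X^*$ is a Banach space for the norm $\tn{\cdot} = \tn{\cdot}_1$.
For each $\veps > 0$, the operator $\bD$ has a continuous, positively homogeneous
right inverse $\bI : X^* \to \bE$ with
$\bq(\bI(F)) \leq (1+\veps) \cdot \bc \cdot \tn{F}$.
\end{Corollary}

\begin{proof}
Here (H9) is vacuous and all the $\tn{\cdot}_k$ coincide.
Put $\bI(0) = 0$ and $\bI(F) = \tn{F} \cdot \bJ(F/\tn{F} , \veps \cdot \bc)$ for
$F \neq 0$.
This is a positively homogeneous right inverse, continuous away from $0$.
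The estimate comes from (C5), and it implies continuity at $0$.
\end{proof}

\section{One special case: Separable spaces of solutions}
\label{sec.SEP}

\begin{Empty}
Assume in addition that $\bE$ has a dense sequence $a_1,a_2,\ldots$, as
$C(\R^m;\R^m)$ does.
The partition of unity in step (iii) can then be replaced with the continuous
weights
\[
\omega_j(F,t) = \frac{\big( \min \{ 1 ,\ \bp_n(F) + t - \bq_n(a_j) ,\
t - \bp_{n+1}(F - \bD(a_j)) \} \big)^+}{2^j \cdot (1 + \bq_j(a_j))} .
\]
\begin{enumerate}[label=(\Alph*)]
\item \emph{The formula
$\bS_n = \big(\sum_j \omega_j \cdot a_j\big) / \sum_j \omega_j$ defines a
continuous map whose value at $(F,t)$ satisfies \eqref{eq.STEP}.}
\end{enumerate}

\begin{proof}
We have $\omega_j(F,t) > 0$ exactly when $a_j$ satisfies \eqref{eq.STEP}.
This happens for some $j$, because the solutions of \eqref{eq.STEP} form an open
subset of $\bE$, which is non-empty by step (ii).
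Both series converge uniformly, since $\omega_j \leq 2^{-j}$ and
$\bq_l(\omega_j \cdot a_j) \leq 2^{-j}$ for $j \geq l$.
Hence $\bS_n$ is well-defined and continuous.
The left sides of \eqref{eq.STEP} are continuous convex functions of $v$, so both
inequalities pass to this weighted mean.
\end{proof}

Together with step (iv), this expresses the right inverse $\bJ$ in terms of the
sequence $a_j$ and the values of the seminorms alone.
We make no claim about the cost of evaluating the seminorms $\tn{\cdot}_n$.
\end{Empty}

\end{document}
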